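\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\U}{\mathrm U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[PBW characters and Macdonald polynomials]
{PBW characters and nonsymmetric Macdonald polynomials: a short proof for two families of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
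Feigin and Makedonskyi established the Cherednik--Orr conjecture in type $A$ for the weights
$m\om_r$ and $m_1\om_1+m_2\om_{n-1}$. We give a short proof of their theorem. It consists of
a dimension count, a symmetry of one Cherednik operator and a $q$-binomial identity.
\end{abstract}

\maketitle

\section*{Introduction}
The nonsymmetric Macdonald polynomials $E_\la(x,q,t)$ are the joint eigenfunctions of the
Cherednik operators \cite{Ch,M}. At $t=0$ they become characters of level one affine Demazure
modules \cite{S,I}. The opposite limit $t\to\infty$ was investigated in \cite{CO,CF,OS}, and
it is expected to describe a finer structure on the same modules.

Let $\fg=\msl_n$, let $\la$ be an antidominant weight and let $\la^*$ be the dominant weight in its
Weyl group orbit. The level one Demazure module $W_\la$ is a graded module over the current algebra
$\fg[z]=\fg\otimes\bC[z]$. It is generated by a lowest weight vector $w_\la$ under
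$\fn[z]$, where $\fn$ consists of the strictly upper triangular matrices. Let $F_s\subset W_\la$ be spanned by
the products of at most $s$ elements of $\fn[z]$ applied to $w_\la$. Writing $(\cdot)_d$ for the
component of degree $d$, we put
\[
\ch_{PBW}W_\la=\sum_{d,s\ge0}q^dp^s\ch\,(F_s/F_{s-1})_d,\qquad
\ch_{KM}W_\la=\ch_{PBW}W_\la|_{p=1}.
\]

\begin{conj}[{\cite[Conjecture 2.7]{CO}}]
One has $E_\la(x,q^{-1},\infty)=\ch_{PBW}W_\la|_{p=q}$.
\end{conj}

Our aim is to give a simple proof of the main result of \cite{FM1}.

\begin{mainthm}[Feigin--Makedonskyi]
The conjecture holds for $\msl_n$ whenever $\la^*$ is a multiple of a fundamental weight or
$\la^*=m_1\om_1+m_2\om_{n-1}$.
\end{mainthm}

The original proof constructs a monomial basis of $W_\la$, analyses the fillings of the
Haglund--Haiman--Loehr formula that survive at $t=\infty$, and solves recurrences for their
generating functions. The multiples of fundamental weights were treated again in
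\cite[Theorem A.1]{FM2}, by means of generalized Weyl modules and the Orr--Shimozono formula.
None of this is needed below. Instead, we show that each side of the conjecture is obtained from
$\ch_{KM}W_\la$ by the same operation. For the first family this is a rescaling of the variables,
and for the second it is a single Demazure operator.

Several ingredients come from earlier work. Proposition \ref{rect} is an observation of
\cite{FM1}, which we reprove. The use of the current algebra of the highest root together with a
dimension count is also an idea of \cite{FM1}; we apply it to a quotient of $W_\la$ rather than to
monomials. The resulting filtration is similar to the Gelfand--Tsetlin filtration of \cite{CL}.
The involution of Section \ref{sec:mac} is a standard tool (see \cite{Mar}), and
Proposition \ref{invert} is a special case of the known fact that it acts on $E_\la$, up to a scalar,
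as the longest element of the finite Hecke algebra. We prove this case directly. The passage from $t=0$ to
$t=\infty$ by degenerate Hecke operators goes back to \cite[Proposition 2.5]{CO}; see also \cite{CF}.

Section \ref{sec:pbw} computes the PBW characters. Section \ref{sec:mac} expresses the limit
$t\to\infty$ through the limit $t\to0$. The two answers are compared in Section \ref{sec:proof}.

\section{Demazure modules and their PBW characters}\label{sec:pbw}
\subsection{Notation and known facts}
We denote the matrix units by $e_{ij}$ and put $a[k]=a\otimes z^k$. This element has degree $k$, and
$w_\la$ has degree $0$. We write $\la=(0=\la_1\le\dots\le\la_n)$, so that
$\la^*=(\la_n,\dots,\la_1)=\sum_i m_i\om_i$. A weight of $W_\la$ is an integer vector $\mu$ with
$\sum\mu_i=\sum\la_i$, and its character is $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$. Let $\Pi_\la$ be
the set of integer points in the convex hull of the permutations of $\la$. Finally, set
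\[
H_k(y)=\sum_{j=0}^k\binom kj_q y^j .
\]
We use three standard facts, which are also among the inputs of \cite{FM1}.

\begin{enumerate}
\item[(F1)] As a $\fg$-module, $W_\la\simeq\bigotimes_i(\Lambda^i\bC^n)^{\otimes m_i}$ \cite{CL,FL}.
In particular, all its weights lie in $\Pi_\la$.
\item[(F2)] The limit $E_\la(x,q,0)$ exists and equals $\ch_{KM}W_\la$ \cite{S}. In particular, it is
symmetric in $x_1,\dots,x_n$.
\item[(F3)] Let $e,h,f$ be the standard basis of $\msl_2$. Let $M$ be a finite-dimensional graded
$\msl_2[z]$-module generated by a vector $v$ of degree $d$ such that $hv=-kv$ and
$f[j]v=h[j+1]v=0$ for all $j\ge0$. Then $\dim M\le2^k$. If equality holds, then $M$ is the
Weyl module, and its $h$-eigenspace with eigenvalue $2j-k$ has graded dimension
$q^d\binom kj_q$ \cite{CP,CL}.
\end{enumerate}

The weights in the Theorem form the following two families.
\begin{enumerate}
\item[(A)] $\la=(0^r,m^{n-r})$ with $0<r<n$, that is, $\la^*=m\om_{n-r}$.
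\item[(B)] $\la=(0,m_2,\dots,m_2,m)$ with $m=m_1+m_2$ and $n\ge3$, that is,
$\la^*=m_1\om_1+m_2\om_{n-1}$.
\end{enumerate}
Let $\fu\subset\fn$ be the subalgebra spanned by the $e_{ij}$ with $i\le r<j$ in case (A), and with
$i=1$ or $j=n$ in case (B). Every other $e_{ij}\in\fn$ has $\la_i=\la_j$. Then $e_{ij}[k]w_\la=0$,
because the weight of this vector is longer than $\la$ and so lies outside $\Pi_\la$. By the PBW theorem,
\begin{equation}\label{Fs}
F_s \text{ is spanned by the products of at most $s$ elements of $\fu[z]$ applied to } w_\la.
\end{equation}

\subsection{PBW characters}
\begin{prop}\label{rect}
In case \textup{(A)}, $\ch_{PBW}W_\la$ is obtained from $\ch_{KM}W_\la$ by the substitution
$x_i\mapsto px_i$, $1\le i\le r$.
\end{prop}
\begin{proof}
The sum $\mu_1+\dots+\mu_r$ vanishes for $\mu=\la$, and each element of $\fu[z]$ increases it by one.
By \eqref{Fs}, it is the PBW degree of every nonzero vector of weight $\mu$.
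\end{proof}

For the rest of this section we are in case (B). Write $W=W_\la$, $w=w_\la$, $e=e_{1n}$,
$f=e_{n1}$, $h=e_{11}-e_{nn}$. We have $\fu=\fu'\oplus\fu''\oplus\bC e$, where $\fu'$ is spanned by
the $e_{1j}$ and $\fu''$ by the $e_{jn}$, $1<j<n$. The element $e$ is central in $\fu$, and all
brackets in $\fu$ are multiples of $e$.

Define the \emph{height} of a vector of weight $\mu$ to be $m+\mu_1-\mu_n$, and let $W(l)$ be the
component of height $l$. The vector $w$ has height $0$. The spaces $\fu'[z]$ and $\fu''[z]$
raise the height by one, and the operators $e[k]$ raise it by two. Let $R=\bC[e[0],e[1],\dots]$, and
let $J\subset R$ be the ideal generated by all the $e[k]$.

\begin{lem}\label{bound}
The component of height $l$ in $W/JW$ has dimension at most $\binom ml(n-2)^l$.
\end{lem}
\begin{proof}
Put $W'=\U(\fu'[z])w$ and $W''=\U(\fu''[z])w$. The algebra $\fu[z]$ acts on $W/JW$ by commuting
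operators. Hence $g'w\otimes g''w\mapsto g'g''w$ is a well-defined surjection
$W'\otimes W''\to W/JW$, under which the heights add up.

All weights of $W'$ satisfy $\mu_n=m$. We count such weights in the standard basis of
$(\bC^n)^{\otimes m_1}\otimes(\Lambda^{n-1}\bC^n)^{\otimes m_2}$, using (F1). The first $m_1$ factors are forced.
Each of the other $m_2$ factors omits one index $j<n$, and it adds $0$ to the height if $j=1$ and $1$
otherwise. So $\sum_l\tau^l\dim W'(l)$ is bounded coefficientwise by $(1+(n-2)\tau)^{m_2}$.
In the same way, all weights of $W''$ satisfy $\mu_1=0$, which gives the bound $(1+(n-2)\tau)^{m_1}$.
It remains to multiply the two bounds.
\end{proof}

Choose vectors $v_1,\dots,v_N\in W$, homogeneous in weight and degree, whose images form a
basis of $W/JW$. Let $v_i$ have weight $\mu^{(i)}$, height $l_i$ and degree $d_i$. Put
\[
k_i=m-l_i=\mu^{(i)}_n-\mu^{(i)}_1.
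\]
Lemma \ref{bound} shows that $k_i\ge 0$.

\begin{prop}\label{heis}
In case \textup{(B)},
\[
\ch_{PBW}W_\la=\sum_{i=1}^N q^{d_i}p^{l_i}x^{\mu^{(i)}}H_{k_i}(p\,x_1/x_n).
\]
\end{prop}
\begin{proof}
Number the vectors so that $l_1\le\dots\le l_N$, and so that the degrees weakly decrease among
vectors of equal height. Put $M_i=Rv_1+\dots+Rv_i$ and $M_0=0$. Since $J$ raises the height,
$M_N=W$.

By the choice of the numbering, $M_{i-1}$ contains all vectors of height less than $l_i$, and all vectors
of height $l_i$ and degree greater than $d_i$. In particular it contains $f[j]v_i$ and $h[j+1]v_i$
for $j\ge0$. By induction on $i$ and the PBW theorem, each $M_i$ is an $\msl_2[z]$-submodule, and (F3) applies to
$M_i/M_{i-1}$ with $k=k_i$. Now (F1), (F3) and Lemma \ref{bound} give
\[
n^m=\dim W\le\sum_{i=1}^N2^{m-l_i}\le\sum_{l=0}^m\binom ml(n-2)^l\,2^{m-l}=n^m.
\]
So $\dim M_i/M_{i-1}=2^{k_i}$ for all $i$. By (F3), the character of $M_i/M_{i-1}$ is
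$q^{d_i}x^{\mu^{(i)}}H_{k_i}(x_1/x_n)$, and the $j$-th term of this sum has height $l_i+2j$.

It remains to find the PBW degrees. A monomial in $\fu[z]$ of height $l$ which contains
$j$ factors $e[k]$ has $l-j$ factors in total. These $j$ factors are central, so \eqref{Fs} gives
\[
F_s\cap W(l)=J^{l-s}W\cap W(l)=\sum_i\bigl(J^{l-s}v_i\cap W(l)\bigr),
\]
where $J^j=R$ for $j\le0$. The $i$-th summand equals $Rv_i\cap W(l)$ if $(l-l_i)/2\ge l-s$, and is zero
otherwise. Thus $F_s\cap W(l)=M_c\cap W(l)$, where $c$ is the number of indices $i$ with
$(l+l_i)/2\le s$. Consequently, the part of $M_i/M_{i-1}$ of height $l=l_i+2j$ contributes to
the PBW degree $l_i+j$, as claimed.
\end{proof}

\section{Nonsymmetric Macdonald polynomials}\label{sec:mac}
\subsection{Cherednik operators}
We recall the standard theory \cite{Ch,M}, with the conventions of \cite[\S2.1]{HHL}. These are the conventions of
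\cite{FM1} as well. Consider the following automorphisms of $\bQ(q,t)[x_1^{\pm1},\dots,x_n^{\pm1}]$:
\[
\pi g=g(x_2,\dots,x_n,q^{-1}x_1),\qquad s_0g=g(qx_n,x_2,\dots,x_{n-1},q^{-1}x_1),
\]
and the transpositions $s_i$ of $x_i$ and $x_{i+1}$, $0<i<n$. Put $X_i=x_i/x_{i+1}$ for $0<i<n$,
and $X_0=qx_n/x_1$. The Demazure--Lusztig operators and their inverses are given by
\begin{equation}\label{T}
T_i=ts_i+\frac{t-1}{1-X_i}(1-s_i),\qquad
tT_i^{-1}=s_i+\frac{(1-t)X_i}{1-X_i}(s_i-1).
\end{equation}
One has $\pi T_i\pi^{-1}=T_{i+1}$, with indices taken modulo $n$. The operators $T_1,\dots,T_{n-1}$
satisfy the braid relations, so $T_u$ is defined for each $u\in S_n$ by means of a reduced word.

The Cherednik operators are $Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\pi T_{n-1}\cdots T_i$. The polynomial
$E_\mu=E_\mu(x,q,t)$ contains $x^\mu$ with coefficient $1$, and
\begin{equation}\label{eigen}
Y_iE_\mu=q^{-\mu_i}t^{a}E_\mu\quad\text{for some integer } a=a(\mu,i).
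\end{equation}
Let $\cP_\la$ be the span of the monomials $x^\mu$, $\mu\in\Pi_\la$. It is stable under $\pi$ and all the
$T_i$. By triangularity, the polynomials $E_\mu$, $\mu\in\Pi_\la$, form a basis of $\cP_\la$.

Moving the factors $\pi$ to the left, one gets the usual reduced expressions for the translations
by $\om_r$ and by the highest root:
\begin{align}
Y_1\cdots Y_r&=\pi^r\,(T_{n-r}\cdots T_1)(T_{n-r+1}\cdots T_2)\cdots(T_{n-1}\cdots T_r),\label{YA}\\
Y_1Y_n^{-1}&=T_0\,(T_{n-1}\cdots T_2T_1T_2\cdots T_{n-1}).\label{YB}
\end{align}
Let $Y$ be the operator \eqref{YA} in case (A) and the operator \eqref{YB} in case (B). Then $Y=ZT_u$.
In case (A), $Z=\pi^r$ and $u$ is the rotation $i\mapsto i-r \pmod n$. In case (B), $Z=T_0$ and $u$ is the
transposition $(1\,n)$. In both cases $w_0u^{-1}w_0=u$, where $w_0$ is the longest permutation.

\subsection{Inversion of the parameters}
Define the involution
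\[
\iota\colon g(x_1,\dots,x_n,q,t)\mapsto g(x_n,\dots,x_1,q^{-1},t^{-1}).
\]
It preserves $\cP_\la$. We have $\iota\pi\iota=\pi^{-1}$, $\iota s_i\iota=s_{n-i}$ and
$\iota(X_i)=X_{n-i}^{-1}$, with indices modulo $n$. Comparing the two formulas in \eqref{T}, we get
$\iota T_i\iota=T_{n-i}^{-1}$.

\begin{prop}\label{invert}
One has $\iota E_\la=\pi^{-r}E_\la$ in case \textup{(A)}, and $\iota E_\la=q^m\,tT_0^{-1}E_\la$ in case \textup{(B)}.
\end{prop}
\begin{proof}
We have $\iota Z\iota=Z^{-1}$ and $\iota T_u\iota=T_{w_0u^{-1}w_0}^{-1}=T_u^{-1}$. Hence
\[
\iota Y\iota=Z^{-1}T_u^{-1}=Z^{-1}Y^{-1}Z.
\]
Let $YE_\la=\eta E_\la$. Since $\eta$ is a monomial in $q$ and $t$, applying $\iota$ gives
$Z^{-1}Y^{-1}Z\,\iota E_\la=\eta^{-1}\iota E_\la$. So $Z\iota E_\la\in\cP_\la$ is also an eigenvector of $Y$ with
eigenvalue $\eta$.

This eigenvalue is simple on $\cP_\la$. Indeed, by \eqref{eigen} the eigenvalue of $Y$ on $E_\mu$
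determines $\mu_1+\dots+\mu_r$ in case (A), and $\mu_1-\mu_n$ in case (B). Among the permutations of $\la$,
this linear function attains its minimum only at $\la$, so the same holds on $\Pi_\la$.
Therefore $\iota E_\la$ is a scalar multiple of $Z^{-1}E_\la$.

To find the scalar, we look at the monomial $x^{\la^*}$, whose coefficient in $\iota E_\la$ is $1$.
In case (A), $\pi^{-r}x^\la=x^{\la^*}$, so its coefficient in $\pi^{-r}E_\la$ is $1$ too. In case (B),
\[
tT_0^{-1}E_\la=s_0E_\la+(1-t)\,qx_n\,\frac{s_0E_\la-E_\la}{x_1-qx_n}.
\]
The last term has degree less than $m$ in $x_1$, so it does not contain $x^{\la^*}$. Since
$s_0x^\la=q^{-m}x^{\la^*}$, the coefficient of $x^{\la^*}$ in $tT_0^{-1}E_\la$ is $q^{-m}$.
\end{proof}

\begin{cor}\label{limit}
Let $P=\ch_{KM}W_\la$ and $y=x_1/x_n$. Then
\[
E_\la(x,q^{-1},\infty)=
\begin{cases}
P(qx_1,\dots,qx_r,x_{r+1},\dots,x_n)&\text{in case \textup{(A)}},\\[2mm]
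q^m\,\dfrac{P(qx_1,x_2,\dots,x_{n-1},q^{-1}x_n)-qy\,P(x)}{1-qy}&\text{in case \textup{(B)}}.
\end{cases}
\]
\end{cor}
\begin{proof}
Let $t\to0$ in Proposition \ref{invert}. By (F2) and \eqref{T}, the right-hand sides tend to
\[
P(qx_{n-r+1},\dots,qx_n,x_1,\dots,x_{n-r})\quad\text{and}\quad q^m\,\frac{s_0P-X_0P}{1-X_0},
\]
respectively. Now reverse the order of the variables and use the symmetry of $P$.
\end{proof}

\section{The conjecture for the two families}\label{sec:proof}
\subsection{Multiples of a fundamental weight}
In case (A), Proposition \ref{rect} with $p=q$ and Corollary \ref{limit} give the same
polynomial. This proves the Theorem for the first family.

\subsection{Combinations of $\om_1$ and $\om_{n-1}$}
For $n=2$ these weights belong to family (A), so we may assume that we are in case (B). We need the identity
\begin{equation}\label{qbin}
H_k(q^2y)-q^{k+1}yH_k(y)=(1-qy)H_k(qy).
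\end{equation}
On the coefficients of $y^j$, it amounts to $(1-q^j)\binom kj_q=(1-q^{k+1-j})\binom k{j-1}_q$, which
is immediate from the definition of the $q$-binomial coefficients.

Proposition \ref{heis} with $p=1$ gives $P=\sum_iq^{d_i}x^{\mu^{(i)}}H_{k_i}(y)$. The substitution
$x_1\mapsto qx_1$, $x_n\mapsto q^{-1}x_n$ multiplies $x^{\mu^{(i)}}$ by $q^{-k_i}$ and $y$ by $q^2$.
Therefore Corollary \ref{limit} and \eqref{qbin} yield
\begin{align*}
E_\la(x,q^{-1},\infty)
&=\sum_iq^{d_i+m-k_i}x^{\mu^{(i)}}\,\frac{H_{k_i}(q^2y)-q^{k_i+1}yH_{k_i}(y)}{1-qy}\\
&=\sum_iq^{d_i+l_i}x^{\mu^{(i)}}H_{k_i}(qy).
\end{align*}
By Proposition \ref{heis}, the last sum is $\ch_{PBW}W_\la|_{p=q}$. This completes the proof of the Theorem.
\qed

\begin{example}
Let $n=3$ and $\la=(0,1,2)$. For the $v_i$ one can take $w$, $e_{12}w$, $e_{23}w$ and $e_{12}e_{23}w$. Thus
\[
\ch_{PBW}W_\la=x_2x_3^2H_2(py)+p\,(x_1x_3^2+x_2^2x_3)H_1(py)+p^2x_1x_2x_3 .
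\]
Setting $p=q$, we find
\begin{multline*}
E_{(0,1,2)}(x,q^{-1},\infty)=x_2x_3^2+q(x_1x_3^2+x_2^2x_3)\\
+q^2(x_1^2x_2+x_1^2x_3+x_1x_2^2)+(q+2q^2)x_1x_2x_3 .
\end{multline*}
\end{example}

\end{document}
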